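\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RE}{\operatorname{Re}}

\title[Injectivity of Holomorphic Curves]{A Short Proof of the Injectivity Criterion for Holomorphic Curves in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chuaqui, Duren and Osgood extended Nehari's univalence criterion to holomorphic curves $\phi:\D\to\C^n$. We prove their theorem by differentiating $|\phi|/|\phi'|^{1/2}$ twice and completing a square. The proof does not use Ahlfors' Schwarzian, M\"obius transformations of the range, or the geometry of submanifolds. The same calculation leads to short proofs of their theorems on boundary values and extremal curves.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

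Suppose that $f$ is holomorphic in the unit disk $\D$, with $f'\ne0$, so that its Schwarzian derivative
\[
\Sch f=(f''/f')'-\tfrac12(f''/f')^2
\]
is defined. Nehari \cite{nehari} proved that $f$ is univalent whenever $|\Sch f(z)|\le 2p(|z|)$ for a \emph{Nehari function} $p$. This means that $p$ is positive, continuous and even on $(-1,1)$, and that
\begin{enumerate}
\item[(a)] the product $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$;
\item[(b)] each nontrivial solution of $u''+pu=0$ vanishes at most once in $(-1,1)$.
\end{enumerate}
The best known choices are $p(x)=\pi^2/4$ and $p(x)=(1-x^2)^{-2}$.

For a holomorphic curve $\phi:\D\to\C^n$ with $\phi'\ne 0$, put
\[
\sigma=\log|\phi'|\,,\qquad \Sch\phi=2(\sigma_{zz}-\sigma_z^2)\,,\qquad K=-e^{-2\sigma}\Delta\sigma\,,
\]
where $|\cdot|$ is the Euclidean norm, $z=x+iy$, and $\sigma_z=\frac12(\sigma_x-i\sigma_y)$. Thus $K(z)$ is the Gaussian curvature of the image surface at $\phi(z)$. If $n=1$ then $K=0$ and $\Sch\phi$ is the usual Schwarzian, so the following theorem of Chuaqui, Duren and Osgood \cite{cdo:curves} contains Nehari's.

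\begin{theorem} \label{theorem:main}
A holomorphic curve $\phi:\D\to\C^n$ with $\phi'\ne0$ is injective provided that, for some Nehari function $p$,
\begin{equation} \label{eq:criterion}
|\Sch\phi(z)|+\frac34|\phi'(z)|^2|K(z)|\le 2p(|z|)\,,\qquad z\in\D\,.
\end{equation}
\end{theorem}

Our purpose is to give a short, self-contained proof. In Section \ref{section:inequality} we show that the function
\[
u=\frac{|\phi|}{|\phi'|^{1/2}}
\]
satisfies a linear differential inequality. In Section \ref{section:injectivity} we deduce that $u$ cannot vanish twice. Since \eqref{eq:criterion} is unaffected by adding a constant to $\phi$, that is the whole proof.

The same calculation also gives the two companion theorems of \cite{cdo:curves}.

\begin{theorem} \label{theorem:extension}
If $\phi$ is as in Theorem \ref{theorem:main}, then it extends to a mapping of $\overline{\D}$ into $\C^n\cup\{\infty\}$ that is continuous in the spherical metric.
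\end{theorem}

\begin{theorem} \label{theorem:extremal}
Suppose that this extension takes the same value $P$ at two distinct points of $\partial\D$, and let $\gamma$ be the hyperbolic geodesic joining them. Then $\phi(\gamma)=C\setminus\{P\}$ for a circle or line $C$, and \eqref{eq:criterion} is an equality at every point of $\gamma$.
\end{theorem}

These are proved in Section \ref{section:boundary}, and Section \ref{section:example} checks the differential inequality against an extremal curve. Neither section is needed for Theorem \ref{theorem:main}.

\medskip

The original proof of Theorem \ref{theorem:main} passes through the Schwarzian $S_1$ that Ahlfors \cite{ahlfors} defined for real curves in Euclidean space. It first relates the second fundamental form of the image surface to $K$. It then expresses $S_1$ in terms of $\Sch\phi$ and $K$, using a formula for $S_1$ in terms of speed and curvature together with the law for geodesic curvature under a conformal change of metric. Finally it invokes the theorem of Chuaqui and Gevirtz \cite{cg} that a curve with $S_1\le 2p$ is simple. Ahlfors' operator likewise underlies the criterion for minimal surfaces in \cite{cdo:lifts} and the more general criteria of Stowe \cite{stowe}; see also \cite{chuaqui}.

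The argument closest to ours is in the proof of Theorem 2 of \cite{cdo:two-point}, where Chuaqui, Duren and Osgood apply Sturm comparison to this same function $u$ along a real curve. They obtain its differential inequality by inverting the curve in a sphere, and then appealing to the M\"obius invariance of $S_1$ and to the formula for $S_1$ just mentioned. To reach Theorem \ref{theorem:main} that way one still needs both geometric lemmas of \cite{cdo:curves}. Thus the choice of $u$ is not new, and neither is the reduction to a diameter, which is Nehari's. Our contribution is the direct calculation in Lemma \ref{lemma:inequality}. It takes the place of the two geometric lemmas and of all the theory of $S_1$, including its invariance and the Chuaqui--Gevirtz theorem.

\section{A Differential Inequality} \label{section:inequality}

Throughout, $\langle\cdot\,,\cdot\rangle$ is the \emph{real} inner product on $\C^n=\mathbb{R}^{2n}$, and orthogonality refers to it. Note that $\phi_x=\phi'$ and $\phi_{xx}=\phi''$. We set
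\[
q_\phi=\frac12\RE\Sch\phi+\frac38\Delta\sigma\,.
\]
This depends only on $\phi'$.

\begin{lemma} \label{lemma:inequality}
For any holomorphic curve $\phi$ with $\phi'\ne0$, the function $u=|\phi|/|\phi'|^{1/2}$ satisfies
\[
u_{xx}+q_\phi u\ge0
\]
wherever $\phi\ne0$.
\end{lemma}

\begin{proof}
Write $r=|\phi|$ and $v=|\phi'|=e^\sigma$. Since $u=re^{-\sigma/2}$,
\begin{equation} \label{eq:product}
\frac{u_{xx}}{u}=\frac{r_{xx}-\sigma_xr_x}{r}-\frac12\sigma_{xx}+\frac14\sigma_x^2\,.
\end{equation}
Differentiating $v^2$ once and $r^2$ twice gives
\[
\langle\phi',\phi''\rangle=v^2\sigma_x\,,\qquad
\langle\phi,\phi'\rangle=rr_x\,,\qquad
v^2+\langle\phi,\phi''\rangle=r_x^2+rr_{xx}\,.
\]
Let $Q$ and $N$ be the components of $\phi$ and $\phi''$, respectively, orthogonal to $\phi'$. Then
\[
N=\phi''-\sigma_x\phi'\,,\qquad
|Q|^2=r^2-\frac{r^2r_x^2}{v^2}\,,\qquad
\langle\phi,N\rangle=\langle Q,N\rangle\,,
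\]
and we can complete a square:
\begin{equation} \label{eq:square}
\begin{aligned}
\frac{r_{xx}-\sigma_xr_x}{r}
&=\frac{v^2-r_x^2+\langle\phi,N\rangle}{r^2}
=\frac{v^2|Q|^2}{r^4}+\frac{\langle Q,N\rangle}{r^2}\\
&=|A|^2-\frac{|N|^2}{4v^2}\,,\qquad\text{where}\quad A=\frac{vQ}{r^2}+\frac{N}{2v}\,.
\end{aligned}
\end{equation}

Because $\phi'$ is holomorphic,
\begin{equation} \label{eq:laplacian}
|\phi''|^2=\frac14\Delta|\phi'|^2=\frac14\Delta e^{2\sigma}
=v^2\Bigl(\frac12\Delta\sigma+\sigma_x^2+\sigma_y^2\Bigr)\,.
\end{equation}
Hence $|N|^2=|\phi''|^2-v^2\sigma_x^2=v^2(\frac12\Delta\sigma+\sigma_y^2)$. Since $\RE\Sch\phi=\frac12(\sigma_{xx}-\sigma_{yy}-\sigma_x^2+\sigma_y^2)$, it follows that
\begin{equation} \label{eq:q}
q_\phi=\frac12\sigma_{xx}-\frac14\sigma_x^2+\frac18\Delta\sigma+\frac14\sigma_y^2
=\frac12\sigma_{xx}-\frac14\sigma_x^2+\frac{|N|^2}{4v^2}\,.
\end{equation}
Adding \eqref{eq:product}, \eqref{eq:square} and \eqref{eq:q}, we obtain
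\begin{equation} \label{eq:identity}
u_{xx}+q_\phi u=|A|^2u\,,
\end{equation}
and the right-hand side is nonnegative.
\end{proof}

When $n=1$ the function $u$ is the modulus of a solution of $w''+\frac12(\Sch\phi)w=0$, and the lemma is a familiar step in proofs of Nehari's theorem; see, for instance, \cite[Section 1]{hernandez}.

\section{Nehari's Reduction and the Proof of Theorem \ref{theorem:main}} \label{section:injectivity}

Every hyperbolic geodesic in $\D$ can be rotated so that it crosses the imaginary axis orthogonally at a point $i\rho$ with $0\le\rho<1$. It is therefore the image of $(-1,1)$ under an automorphism of the form
\begin{equation} \label{eq:T}
T(z)=e^{i\theta}\,\frac{z+i\rho}{1-i\rho z}\,.
\end{equation}
The next lemma is the device of Nehari \cite{nehari}, as adapted to curves in \cite{cdo:curves}.

\begin{lemma} \label{lemma:nehari}
If $\phi$ satisfies \eqref{eq:criterion} and $T$ has the form \eqref{eq:T}, then $q_{\phi\circ T}(x)\le p(x)$ for $-1<x<1$.
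\end{lemma}

\begin{proof}
Let $\tau=\log|(\phi\circ T)'|=\sigma\circ T+\log|T'|$. Then $\tau_z=(\sigma_z\circ T)T'+T''/(2T')$. Differentiating again and using $\Sch T=0$, we get
\[
\Sch(\phi\circ T)=((\Sch\phi)\circ T)(T')^2\,,\qquad
\Delta\tau=((\Delta\sigma)\circ T)|T'|^2\,.
\]
As $\Delta\sigma=-|\phi'|^2K$, the hypothesis \eqref{eq:criterion} at the point $T(x)$ yields
\begin{equation} \label{eq:transfer}
q_{\phi\circ T}(x)\le|T'(x)|^2p(|T(x)|)
=\frac{(1-|T(x)|^2)^2\,p(|T(x)|)}{(1-x^2)^2}\le p(x)\,.
\end{equation}
The last step follows from (a), because $|T(x)|^2=(x^2+\rho^2)/(1+\rho^2x^2)\ge x^2$.
\end{proof}

We use Sturm comparison in the form of a convexity statement. Let $u_0$ solve $u_0''+pu_0=0$ with $u_0(0)=1$ and $u_0'(0)=0$. It is even, so by (b) it is positive on $(-1,1)$. Given a function $u(x)$, define $U(s)$ by
\[
U(s)=\frac{u(x)}{u_0(x)}\,,\qquad s=\Phi(x)=\int_0^x\frac{dt}{u_0(t)^2}\,.
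\]
Then $dU/ds=u'u_0-uu_0'$, and so
\begin{equation} \label{eq:convex}
\frac{d^2U}{ds^2}=u_0^3\,(u''+pu)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $\phi$ takes a value $a$ at two distinct points. Choose $T$ as in \eqref{eq:T} so that both lie on $T((-1,1))$, and put $\psi=\phi\circ T-a$. The zeros of $\psi$ are isolated, so it has two consecutive zeros $x_1<x_2$ in $(-1,1)$. Between them $u=|\psi|/|\psi'|^{1/2}$ is positive, and the two lemmas give
\[
u''+pu\ge u''+q_\psi u\ge0\,.
\]
By \eqref{eq:convex}, the continuous function $U$ is convex on $[\Phi(x_1),\Phi(x_2)]$. But it vanishes at both endpoints and is positive between them, which is impossible.
\end{proof}

\section{Boundary Values and the Proofs of Theorems \ref{theorem:extension} and \ref{theorem:extremal}} \label{section:boundary}

Let $\psi=\phi\circ T-a$ and $u=|\psi|/|\psi'|^{1/2}$ as before. Away from the zeros of $\psi$, the inverted curve $g=\psi/|\psi|^2$ has speed $|\psi'|/|\psi|^2=u^{-2}$ along $(-1,1)$. Its element of length is therefore
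\begin{equation} \label{eq:length}
|g'|\,dx=u^{-2}\,dx=U^{-2}\,ds\,.
\end{equation}
Controlling boundary values by convexity is an idea found in \cite{gp}, \cite{cdo:lifts} and \cite{cdo:curves}. In the argument below a single inversion serves for all radii at once. The lower bound for $U$ that we use corresponds to the two-point inequality of \cite{cdo:two-point}.

\begin{proof}[Proof of Theorem \ref{theorem:extension}]
We may assume that $\phi(0)=0$. By Theorem \ref{theorem:main}, $G=\phi/|\phi|^2$ is then defined for $0<|z|<1$. For $\psi(z)=\phi(e^{i\theta}z)$, the function $U$ is convex for $s\ge0$, with $U(0)=0$ and right derivative $|\phi'(0)|^{1/2}$ at $0$. Hence $U(s)\ge|\phi'(0)|^{1/2}s$, and \eqref{eq:length} gives
\[
|G(t_2e^{i\theta})-G(t_1e^{i\theta})|\le\frac{1}{|\phi'(0)|}\left(\frac1{\Phi(t_1)}-\frac1{\Phi(t_2)}\right),\qquad 0<t_1<t_2<1\,.
\]
Since $1/\Phi(t)$ has a finite limit as $t\to1$, the functions $G(te^{i\theta})$ converge uniformly in $\theta$. Thus $G$ extends continuously to $\partial\D$. Inversion is an isometry of the spherical metric, and the theorem follows.
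\end{proof}

For Theorem \ref{theorem:extremal} we send $P$ to infinity and look for a straight line, as in the description of extremal curves in \cite{cg}.

\begin{proof}[Proof of Theorem \ref{theorem:extremal}]
Choose $T$ as in \eqref{eq:T} with $T((-1,1))=\gamma$. If $P$ is finite, take $\psi=\phi\circ T-P$ and define $u$ and $g$ as above. Let $r$, $v$, $Q$, $N$ and $A$ be as in the proof of Lemma \ref{lemma:inequality}, but formed from $\psi$. If $P=\infty$, take instead $g=\psi=\phi\circ T$, $u=v^{-1/2}$ and $A=N/(2v)$. Then \eqref{eq:length} still holds, and so does \eqref{eq:identity}, directly from \eqref{eq:q}. In both cases, wherever $u>0$,
\begin{equation} \label{eq:defect}
u''+pu=\bigl(p-q_\psi+|A|^2\bigr)u\ge0\,.
\end{equation}
The nonnegative function $U$ has at most one zero and is convex on each side of it, so it is convex throughout.

The curve $g$ tends to infinity as $x\to\pm1$, and hence $\int U^{-2}\,ds$ diverges at both ends. If $U$ were not constant, it would lie above a tangent line of nonzero slope, and the integral would converge at one end. So $U$ is a positive constant and $u''+pu=0$. By \eqref{eq:defect} and Lemma \ref{lemma:nehari}, we have $q_\psi=p$ and $A=0$ on $(-1,1)$. The first of these forces equality in \eqref{eq:transfer}, and therefore in \eqref{eq:criterion} along $\gamma$.

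The second says that the unit tangent $u^2g'$ is constant. To see this, put $V=\psi'/v$, so that $V'=N/v$. If $P=\infty$, then $(u^2g')'=V'=2A=0$. If $P$ is finite, put $b=\langle\psi,V\rangle$. Then $Q=\psi-bV$ and $u^2g'=V-2b\psi/r^2$, whence
\[
\begin{aligned}
(u^2g')'&=\frac Nv-2\left(v+\frac{\langle\psi,N\rangle}{v}\right)\frac{\psi}{r^2}-\frac{2bvV}{r^2}+\frac{4b^2v\psi}{r^4}\\
&=2A-\frac{4\langle A,\psi\rangle}{r^2}\,\psi=0\,.
\end{aligned}
\]
Thus $g$ moves along a line, and it covers the whole line because it tends to infinity at both ends. Undoing the inversion and translation when $P$ is finite, we find that $\phi(\gamma)=C\setminus\{P\}$ for a circle or line $C$.
\end{proof}

\section{An Example} \label{section:example}

Equality can hold in Lemma \ref{lemma:inequality} at points where $K\ne0$. Consider
\[
\phi(z)=(ce^{i\pi z},\,e^{-i\pi z})\,,\qquad c>0\,,
\]
which is Example 1 of \cite{cdo:curves} after a rotation of the disk. Here $\sigma$ depends only on $y$, with $|\sigma_y|<\pi$, and $|\phi''|=\pi|\phi'|$. From \eqref{eq:laplacian} we get $\Delta\sigma=2(\pi^2-\sigma_y^2)>0$, and so
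\[
\Sch\phi=\frac12(\sigma_y^2-\sigma_{yy})=\frac{\pi^2}{2}-\frac34\Delta\sigma\,,\qquad q_\phi=\frac{\pi^2}{4}\,.
\]
As $c\to\infty$, $\sigma_y\to-\pi$ uniformly in $\D$. For large $c$, therefore, $\Sch\phi>0$, and \eqref{eq:criterion} holds with equality for $p=\pi^2/4$.

The real diameter is mapped onto a circle with the point $P=\phi(\pm1)=(-c,-1)$ removed. Along this diameter $|\phi'|$ is constant and $|\phi-P|=2\sqrt{c^2+1}\,\cos(\pi x/2)$. The function $u$ formed from $\phi-P$ is thus a multiple of $\cos(\pi x/2)$, and it satisfies $u''+q_\phi u=0$. In particular, the coefficient $3/8$ in the definition of $q_\phi$ cannot be lowered in Lemma \ref{lemma:inequality}.

\end{document}
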